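\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\SLC}{{SL_2({\mathbb C})}}
\newcommand{\slc}{{\mathfrak{sl}_2({\mathbb C})}}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bR}{\overline{R}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}

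\begin{document}

\title{The $SL_2(\CC)$ Casson invariants for graph homology spheres and links of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K31, Secondary: 32S25, 14M35}

\begin{abstract}
We extend the Boden--Curtis formula for the $\SLC$ Casson invariant from Seifert fibered homology spheres to all graph homology spheres, using a splicing formula that holds for arbitrary homology spheres. We also give a closed formula for the full $\SLC$ Casson invariant of Abouzaid and Manolescu on every graph homology sphere. For links of surface singularities, the full invariant turns out to be additive over the Seifert pieces. It follows that the conjecture of Mu\~noz-Ech\'aniz equating it with one quarter of the Milnor number fails for every splice type singularity whose link is a homology sphere that is not Seifert fibered.
\end{abstract}

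\maketitle

\section{Introduction}

Casson's invariant has two analogues for the group $\SLC$. The invariant $\la_\SLC(\Si)$ of Curtis \cite{C} counts the isolated irreducible characters of $\pi_1\Si$. The full invariant $\la^P(\Si)$ of Abouzaid and Manolescu \cite{AM} also takes account of components of positive dimension. Boden and Curtis \cite{BC1} computed the first of these for Seifert fibered homology spheres. In this paper we compute both, for every graph homology sphere, in terms of a splice diagram. No assumption is made on the weights of the diagram or on the singularities of the character scheme.

We first fix notation and put the two definitions in a common form.

Throughout, $\Si$ is an oriented integral homology 3-sphere. For a finitely generated group $\pi$, let $R(\pi)$ be the scheme of representations $\pi\to\SLC$, and for a manifold $M$ write $R(M)=R(\pi_1M)$. Let $X^*(M)$ be the scheme of characters $\chi_\rho$ of irreducible representations. The irreducible representations form a principal $PSL_2(\CC)$ bundle over it. Since $\pi_1\Si$ is perfect, every nontrivial representation of $\pi_1\Si$ is irreducible.

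We write $\eu(Z)$ for the Euler characteristic of a constructible set, and $\int_Z f=\sum_n n\,\eu(f^{-1}(n))$ for a constructible function $f\colon Z\to\ZZ$. This integral is additive in $Z$ and satisfies Fubini's theorem. If $\CC^*$ acts on $Z$ and preserves $f$, then only the fixed points contribute to it.

Let $(W_1,W_2,F)$ be a Heegaard splitting of $\Si$ of genus at least three. Then $X^*(F)$ is a complex symplectic manifold, the $X^*(W_i)$ are Lagrangian submanifolds, and their scheme-theoretic intersection is $X^*(\Si)$; see \cite{AM}. So $X^*(\Si)$ is locally the critical scheme of a holomorphic function $f$ of some number $n$ of variables. Its Behrend function is
\begin{equation}\label{nu}
\nu_\Si(\chi)=(-1)^n\bigl(1-\eu(\text{Milnor fiber of $f$ at $\chi$})\bigr).
\end{equation}
This function is constructible, depends only on the scheme, and is preserved by \'etale pullback \cite{B}. At a smooth point of dimension $d$ it equals $(-1)^d$. At an isolated point it is the Milnor number of $f$, which is the intersection multiplicity $m_\chi$ of the two Lagrangians. The two invariants are
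\begin{equation}\label{defs}
\la_\SLC(\Si)=\sum_{\chi\text{ isolated}}m_\chi
\qquad\text{and}\qquad
\la^P(\Si)=\int_{X^*(\Si)}\nu_\Si .
\end{equation}
The first expression is equation (1.1) of \cite{BC1}. In \cite{AM}, $\la^P$ is defined as the Euler characteristic of a perverse sheaf of vanishing cycles. The stalks of that sheaf have Euler characteristic $\nu_\Si$, which gives the second expression; compare \cite[\S2.4]{CN}.

The following theorem collects the closest earlier results. Here $\sigma_3$ is the third elementary symmetric polynomial, and $\mu(a_1,\ldots,a_n)$ is the Milnor number of the Brieskorn complete intersection with link $\Si(a_1,\ldots,a_n)$.

\begin{theorem}\label{known}
Let $a_1,\ldots,a_n$ be pairwise coprime positive integers.
\begin{enumerate}
\item[(i)] {\rm(Boden--Curtis \cite[Theorem 2.7]{BC1})}
$\la_\SLC(\Si(a_1,\ldots,a_n))=\frac14\sigma_3(a_1-1,\ldots,a_n-1)$.
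\item[(ii)] {\rm(Mu\~noz-Ech\'aniz \cite{ME})}
$\la^P(\Si(a_1,\ldots,a_n))=\frac14\mu(a_1,\ldots,a_n)$.
\end{enumerate}
\end{theorem}

Boden and Curtis later showed that $\la_\SLC$ is not additive under splicing in general, but that it is additive under a hypothesis on the Alexander polynomials of the two knots \cite{BC2}. On the evidence of (ii), Mu\~noz-Ech\'aniz conjectured that $\la^P(\Si)=\mu/4$ whenever the homology sphere $\Si$ is the link of an isolated complete intersection surface singularity with Milnor number $\mu$.

In Section 2 we prove a splicing formula for $\la_\SLC$ that needs no hypothesis, and we show that the failure of additivity for $\la^P$ is due to representations that are unipotent on the splicing tori. In Section 3 we deduce the extension of Theorem \ref{known}(i) to all graph homology spheres (Theorem \ref{main1}). In Section 4 we count the unipotent representations and obtain the corresponding extension of Theorem \ref{known}(ii) (Theorem \ref{main2}). In Section 5 we specialize to links of singularities and determine the difference $\mu/4-\la^P$. For example, the hypersurface $z^5+(y^2-x^3)^2-4x^5y-x^7=0$ has $\mu/4=16$ and $\la^P=14$. Section 6 contains the proof of a local result on Behrend functions that is used in Section 2.

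\section{Splicing formula}

Suppose $\Si=M\cup_TB$, where $T$ is a torus. Then $H_1(B;\ZZ)=\ZZ$, and the kernel of $\pi_1T\to H_1(B;\ZZ)$ is generated by a primitive class $\ell_B$, the longitude. The longitude of $M$ generates $H_1(B;\ZZ)$, and we denote it by $m_B$. Thus $B$ is the exterior of a knot with meridian $m_B$ in a homology sphere. Let $\Delta_B$ be its Alexander polynomial, normalized so that $\Delta_B(1)=1$. Let $\CC_t$ be the rank one local system on $B$ on which $m_B$ acts by $t$. For $t\ne1$, we have $H^*(T;\CC_t)=0$, and $H^1(B;\CC_t)\neq0$ if and only if $\Delta_B(t)=0$.

To \emph{pinch} $B$ is to replace it by a solid torus in which $\ell_B$ bounds a disk. The result is a homology sphere $\Si'$. In the van Kampen description of $\pi_1\Si$, pinching replaces $\pi_1B$ by its abelianization. Hence $X^*(\Si')$ is a closed subscheme of $X^*(\Si)$, and its points are the characters of the irreducible representations that are abelian on $B$. For such a character $\chi=\chi_\rho$, let $t_B(\chi)$ be the square of an eigenvalue of $\rho(m_B)$. The choice of eigenvalue will not matter, since $\Delta_B$ is symmetric.

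\begin{lemma}\label{alex}
Let $\chi\in X^*(\Si')$ and $t=t_B(\chi)$.
\begin{enumerate}
\item[(i)] If $\Delta_B(t)\ne0$, then the schemes $X^*(\Si')$ and $X^*(\Si)$ coincide near $\chi$.
\item[(ii)] If $\Delta_B(t)=0$, then $\chi$ is not isolated in $X^*(\Si)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi=\chi_\rho$. For (i), we claim that $\dim Z^1(\pi_1B;\slc_{\Ad\rho})\le3$. If $t=1$, the coefficient module has a filtration with three trivial quotients, and the claim follows because $Z^1$ is left exact and $b_1(B)=1$. If $t\ne1$, the module is $\CC\oplus\CC_t\oplus\CC_{t^{-1}}$, and each summand has a one-dimensional space of cocycles.

Now $Z^1$ is the Zariski tangent space to $R(B)$, and $R(H_1(B;\ZZ))=\SLC$ is a smooth closed subscheme of dimension three through $\rho|_B$. So these two schemes coincide near $\rho|_B$. Taking fiber products with $R(M)$ over $R(T)$ proves (i).

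In case (ii) we have $t\ne1$. We may assume that $\rho|_B$ is diagonal and identify $\CC_t$ with the strictly upper triangular matrices. Represent a nonzero class in $H^1(B;\CC_t)$ by a cocycle $\eta$ that vanishes on $\pi_1T$. Define $\rho_s$ to be $\rho$ on $\pi_1M$ and $(1+s\eta)\rho$ on $\pi_1B$. For $s\ne0$, the restriction $\rho_s|_B$ is not diagonal, while $\rho_s(m_B)$ is diagonal with distinct eigenvalues. Hence $\rho_s|_B$ is nonabelian and $\chi_{\rho_s}\ne\chi$.
\end{proof}

Although the local structure changes in case (ii), the Behrend function does not.

\begin{proposition}\label{pinch}
For every $\chi\in X^*(\Si')$, we have $\nu_\Si(\chi)=\nu_{\Si'}(\chi)$.
\end{proposition}

We postpone the proof to Section 6.

Now cut $\Si$ along any finite family of disjoint tori. Each torus separates, so the dual graph $\Ga$ is a tree. Write $M_v$ for the piece at a vertex $v$ and $T_e$ for the torus at an edge $e$. The \emph{branches} at a subtree $S$ are the closures of the components of $\Si\setminus\bigcup_{v\in S}M_v$. Let $\Si_S$ be the homology sphere obtained by pinching all of them. In particular, $\Si$ is obtained by splicing the homology spheres $\Si_v$.

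Call an edge $e$ \emph{active} for $\rho$ if $\rho$ is nonabelian on both sides of $T_e$. Let $X_S\subset X^*(\Si_S)$ be the set of characters for which every edge of $S$ is active. For a single vertex, $X_v=X^*(\Si_v)$.

\begin{lemma}\label{core}
The set $X^*(\Si)$ is the disjoint union of the $X_S$, as $S$ ranges over the nonempty subtrees of $\Ga$.
\end{lemma}

\begin{proof}
A representation that is abelian on both sides of a torus kills both longitudes, and so it is trivial. Let $\rho$ be nontrivial. An edge between two active edges is active. So if there are active edges, they form a subtree $S$. An edge leaving $S$ is inactive, and $\rho$ is nonabelian on the side containing $S$. Hence $\rho$ is abelian on every branch at $S$, and $\chi_\rho\in X_S$. If there are no active edges, orient each edge toward its nonabelian side. The tree has a sink $v$, and $\chi_\rho\in X_v$.

For a character in $X_S$, the active edges are exactly the edges of $S$. So it only remains to see that $X_v\cap X_w$ is empty for $v\ne w$. A character in this intersection would be abelian on both sides of any edge between $v$ and $w$.
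\end{proof}

If $k\in\SLC$ centralizes $\rho(\pi_1T_e)$, we can \emph{bend} $\rho$ by conjugating its restriction to one side of $T_e$ by $k$. A nonabelian subgroup of $\SLC$ has centralizer $\{\pm I\}$. So if $e$ is active, bending by $k\ne\pm I$ changes the character. Bending along an active edge also preserves the set of active edges and the conjugacy class of the restriction to each torus.

\begin{theorem}\label{splice1}
For any homology sphere $\Si$ cut along disjoint tori,
$$\la_\SLC(\Si)=\sum_{v}\sum_{\chi}m_\chi .$$
The inner sum is over the isolated points $\chi$ of $X^*(\Si_v)$ such that $\Delta_B(t_B(\chi))\ne0$ for every branch $B$ at $v$, and $m_\chi$ is the multiplicity in $X^*(\Si_v)$.
\end{theorem}

\begin{proof}
The centralizer of an abelian subgroup of $\SLC$ has positive dimension. By bending, a character with an active edge is therefore not isolated. By Lemma \ref{core}, every other character $\chi$ lies in exactly one $X^*(\Si_v)$. If $\Delta_B(t_B(\chi))=0$ for some branch $B$ at $v$, then $\chi$ is not isolated, by Lemma \ref{alex}(ii). Otherwise, pinching the branches one at a time and applying Lemma \ref{alex}(i), we find that $X^*(\Si)$ and $X^*(\Si_v)$ coincide near $\chi$.
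\end{proof}

\begin{remark}
Theorem 3.4 of \cite{BC2} is the case of a single torus in which no isolated character is excluded from the sum. The use of bending and of Alexander polynomials in this problem comes from that paper.
\end{remark}

Let $U_S\subset X_S$ be the set of characters that take only the values $\pm2$ on $\pi_1T_e$ for every edge $e$ of $S$.

\begin{theorem}\label{splice2}
For any homology sphere $\Si$ cut along disjoint tori,
$$\la^P(\Si)=\sum_v\la^P(\Si_v)+\sum_S\int_{U_S}\nu_{\Si_S},$$
where $S$ ranges over the subtrees of $\Ga$ with at least one edge.
\end{theorem}

\begin{proof}
Lemma \ref{core} and repeated use of Proposition \ref{pinch} show that $\la^P(\Si)$ is the sum of $\int_{X_S}\nu_{\Si_S}$ over all nonempty subtrees. We must show that $X_S\setminus U_S$ contributes zero.

Make a list consisting of two generators of $\pi_1T_e$ for each edge $e$ of $S$. Partition $X_S\setminus U_S$ into sets $Z_\gamma$ according to the first element $\gamma$ of the list with $\chi(\gamma)\ne\pm2$. The choice of an eigenvalue of $\rho(\gamma)$ defines an \'etale double cover of the open subscheme $\{\chi(\gamma)\ne\pm2\}$ of $X^*(\Si_S)$. Let $\tau\in\CC^*$ act on this cover by bending along the torus containing $\gamma$, using the matrix that acts as $\tau$ and $\tau^{-1}$ on the two eigenlines of $\rho(\gamma)$. This is an action by automorphisms of the scheme, so it preserves the Behrend function. It preserves the preimage of $Z_\gamma$ and has no fixed point there. Hence $2\int_{Z_\gamma}\nu_{\Si_S}=0$.
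\end{proof}

C\^ot\'e and Neithalath use a similar cancellation for connected sums of knots \cite{CN}.

\section{Graph homology spheres}

We recall the description of graph homology spheres by splice diagrams \cite[\S\S7--8]{EN}. Such a manifold $\Si$ has a decomposition as in Section 2 in which
$$\Si_v=\pm\Si(a_{v,1},\ldots,a_{v,n_v}),\qquad n_v\ge3,$$
and $M_v$ is the exterior of some of the $n_v$ distinguished fibers. The distinguished fibers that are not removed are the \emph{leaves} at $v$. The \emph{weights} $a_{v,i}$ are pairwise coprime nonnegative integers. A fiber of weight $1$ is regular, and the weights $(0,1,\ldots,1)$ denote an unknot in $S^3$ together with several of its meridians. We do not require the diagram to be minimal, and connected sums are included by allowing leaves of weight $0$. Omitting the index $v$ on the right, we have
\begin{equation}\label{pres}
\pi_1M_v=\langle x_1,\ldots,x_n,h\mid h\text{ central},\ x_1\cdots x_n=1,\ x_i^{a_i}h^{b_i}=1\text{ for each leaf }i\rangle,
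\end{equation}
where $\gcd(a_i,b_i)=1$. If $i$ is not a leaf, then $x_i$ and the fiber $h=h_v$ form a basis for the fundamental group of the corresponding boundary torus.

For a list $\mathbf a=(a_1,\ldots,a_k)$ of weights, put
\begin{equation}\label{genus}
A=\prod_ia_i,\qquad A_i=\prod_{j\ne i}a_j,\qquad g(\mathbf a)=\tfrac12\Bigl(1+(k-1)A-\sum_iA_i\Bigr).
\end{equation}
For example, $g(p,q)=\frac12(p-1)(q-1)$. If $A=0$, then $g(\mathbf a)=0$.

The Alexander polynomials of the branches can be read from the diagram \cite[\S12]{EN}. Suppose that the piece of $B$ adjacent to $\partial B$ has weights $a_1,\ldots,a_k$ in addition to the one at $\partial B$. Let $B_1,\ldots,B_k$ be the branches attached there, where a leaf counts as a solid torus. Then
\begin{equation}\label{alexrec}
\Delta_B(t)=\frac{(t-1)(t^A-1)^{k-1}}{\prod_i(t^{A_i}-1)}\ \prod_i\Delta_{B_i}(t^{A_i}).
\end{equation}
The fraction is a polynomial of degree $2g(\mathbf a)$, and it is to be read as $1$ if $A=0$.

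Let $B_{v,i}$ be the branch attached to the $i$-th fiber at $v$. If $a_{v,i}>0$, define
$$c_{v,i}=\bigl|\{\zeta\in\CC\mid \zeta^{a_{v,i}}=1,\ \zeta\ne1,\ \Delta_{B_{v,i}}(\zeta)\ne0\}\bigr|
=a_{v,i}-1-\deg\gcd\bigl(t^{a_{v,i}}-1,\Delta_{B_{v,i}}(t)\bigr).$$
If $a_{v,i}=0$, put $c_{v,i}=0$.

\begin{theorem}\label{main1}
For every graph homology sphere $\Si$ and every splice diagram for it,
$$\la_\SLC(\Si)=\sum_v\ \sum_{1\le i<j<k\le n_v}\frac{c_{v,i}\,c_{v,j}\,c_{v,k}}4 .$$
\end{theorem}

\begin{remark}
At a leaf of positive weight we have $c_{v,i}=a_{v,i}-1$, so the case of one vertex is Theorem \ref{known}(i). As a check, regard $\Si(2,3,5,7)$ as the splice of $\Si(2,3,35)$ and $\Si(6,5,7)$. The weights $35$ and $6$ give $c=34-24=10$ and $c=5-2=3$. The formula yields $5+18=23$, which agrees with $\frac14\sigma_3(1,2,4,6)$.
\end{remark}

Here and in the next section it is convenient to work with $G=PSL_2(\CC)$. Let $\bR(\pi)$ be the scheme of representations $\pi\to G$. The map $R(\pi)\to\bR(\pi)$ is always \'etale, since $\SLC\to G$ is a central covering. For $\pi=\pi_1\Si$ it is bijective, because $H^1(\pi;\ZZ_2)=H^2(\pi;\ZZ_2)=0$. Thus $R(\Si)\cong\bR(\Si)$. In particular, every nontrivial representation $\pi_1\Si\to G$ has trivial centralizer.

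\begin{proof}[Proof of Theorem \ref{main1}]
We evaluate the inner sum in Theorem \ref{splice1}, omitting the index $v$. If a weight is zero, then $\Si_v=S^3$ and all $c_i$ vanish. So assume the weights are positive. Every representation $\pi_1\Si_v\to G$ then factors through
$$\langle x_1,\ldots,x_n\mid x_i^{a_i}=1,\ x_1\cdots x_n=1\rangle.$$
By the proof of Theorem 2.7 of \cite{BC1}, an irreducible character is isolated exactly when three of the $x_i$ have nontrivial image in $G$ and the others do not, and its multiplicity is then one.

Fix three indices, say $1,2,3$. A \emph{marking} of such a representation is a choice of an eigenline for each of $x_1,x_2,x_3$. Each character has eight markings. A marking determines $a_i$-th roots of unity $\zeta_i\ne1$, namely the squares of the eigenvalues of lifts of the $x_i$ on the chosen lines.

We claim that each triple $(\zeta_1,\zeta_2,\zeta_3)$ arises from exactly two marked characters. Fix square roots $\xi_i$ of $\zeta_i$, and lift $x_1$ and $x_2$ to $\SLC$ so that they have eigenvalues $\xi_1$ and $\xi_2$ on their marked lines. Then $(x_1x_2)^{-1}$ has eigenvalue $\pm\xi_3$ on its marked line. For each sign there is a pair of matrices with the resulting values of $\tr x_1$, $\tr x_2$ and $\tr x_1x_2$. It defines a nontrivial representation of $\pi_1\Si_v$, so it is irreducible, and hence it is unique up to conjugacy. The eigenvalues determine the marking. This proves the claim.

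If $B$ is the $i$-th branch, then $m_B$ and $x_i^{a_i}h^{b_i}$ form a basis for $\pi_1\partial B$. Thus $m_B=x_i^kh^l$ with $k$ prime to $a_i$, and $t_B(\chi)=\zeta_i^{\pm k}$ is a Galois conjugate of $\zeta_i$. At the other branches $t_B(\chi)=1$, which is not a root of $\Delta_B$. The three indices therefore contribute $2c_1c_2c_3/8$, and we sum over all choices of indices.
\end{proof}

\begin{corollary}
A graph homology sphere has $\la_\SLC(\Si)=0$ if and only if every $\Si_v$ is $S^3$.
\end{corollary}

\begin{proof}
Since $\Delta_B(1)=1$, no root of $\Delta_B$ is a root of unity of prime order. So $c_{v,i}>0$ if and only if $a_{v,i}>1$. Moreover, $\Si_v=S^3$ if and only if at most two of its weights exceed $1$.
\end{proof}

\section{The full invariant}

We keep the notation of Section 3. With $g$ as in (\ref{genus}), put
\begin{equation}\label{mu}
q(\mathbf a)=\sum_{i<j}(a_i-1)(a_j-1)\prod_{l\ne i,j}a_l,\qquad \mu(\mathbf a)=q(\mathbf a)-2g(\mathbf a).
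\end{equation}
For positive weights, $\mu(\mathbf a)$ is the Milnor number in Theorem \ref{known}. Indeed, the map $(z_i)\mapsto(z_i^{a_i})$ presents the Milnor fiber as a cover of an affine plane branched along lines in general position, and counting preimages shows that its Euler characteristic is $1-2g(\mathbf a)+q(\mathbf a)$. If a weight is zero, then $\mu(\mathbf a)=0$. We write $\mu_v=\mu(a_{v,1},\ldots,a_{v,n_v})$.

Let $S$ be a subtree of $\Ga$ with at least one edge. A splice diagram for $\Si_S$ is obtained by turning the edges that leave $S$ into leaves. For $v\in S$, let $M_v^S$ be the piece of $\Si_S$ at $v$, and let $r_v$ be the valence of $v$ in $S$. Let $A_v^S$ and $g_v^S$ be the numbers $A$ and $g$ of (\ref{genus}) for the list of weights at $v$ that do not lie on edges of $S$.

\begin{definition}\label{res}
Suppose a slope $s_e$ is given on $T_e$ for each edge $e$ of $S$. A vertex $v\in S$ is \emph{vertical} if every slope $s_e$ at $v$ is the fiber $h_v$. It is \emph{horizontal} if some homomorphism $\phi\colon\pi_1M_v^S\to\QQ$ with $\phi(h_v)\ne0$ vanishes on every slope $s_e$ at $v$. The subtree $S$ is \emph{resonant} if the slopes can be chosen so that
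\begin{enumerate}
\item[(i)] every vertex with $r_v=1$ is vertical,
\item[(ii)] every vertex with $r_v=2$ is vertical or horizontal,
\item[(iii)] every vertex with $r_v\ge3$ is horizontal.
\end{enumerate}
In this case we set
$$\omega(S)=\prod_{r_v=1}\bigl(-g_v^S\bigr)\prod_{\substack{r_v=2\\ v\text{ vertical}}}A_v^S .$$
\end{definition}

Under conditions (i)--(iii), the slopes on all but one of the edges at a vertex determine the remaining slope. At a horizontal vertex this is because, by (\ref{pres}), they determine $\phi$ up to scale. The slopes are therefore unique. One tests for resonance by computing them inward from the vertices of valence one, and checking that the two answers on the last edge agree.

\begin{theorem}\label{main2}
For every graph homology sphere $\Si$ and every splice diagram for it,
$$\la^P(\Si)=\frac14\sum_v\mu_v+\sum_{S\ \mathrm{resonant}}\omega(S).$$
\end{theorem}

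The proof uses two lemmas. The first computes Euler characteristics on a single piece. For constructible class functions on $G$, define
$$(f_1*f_2)(y)=\int_{x\in G}f_1(x)f_2(x^{-1}y).$$
This product is associative and commutative. Let $\cU\subset G$ be the conjugacy class of $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $\theta$ be its indicator function. The centralizer of $u$ in $G$ is the group $N\cong\CC$ of upper triangular unipotent matrices. For $a\ge0$, let $G[a]=\bR(\ZZ/a\ZZ)=\{x\in G\mid x^a=1\}$, and let $\ep_a$ be its indicator function.

\begin{lemma}\label{conv}
If $a_1,\ldots,a_k\ge0$ are pairwise coprime and $a\ge0$, then
$$\ep_{a_1}*\cdots*\ep_{a_k}=\ep_A+g(\mathbf a)\,\theta,\qquad \ep_a*\theta=a\,\theta,\qquad\theta*\theta=0 .$$
\end{lemma}

\begin{proof}
The function $\ep_1$ is the identity element, $\ep_0$ is the constant $1$, and $\eu(\cU)=0$. This settles the cases with a zero weight. For positive weights, we have $g(\mathbf a,b)=b\,g(\mathbf a)+\frac12(A-1)(b-1)$. By induction, it suffices to prove the last two identities together with
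$$\ep_a*\ep_b=\ep_{ab}+\tfrac12(a-1)(b-1)\,\theta\qquad\text{for }\gcd(a,b)=1.$$

Every element of $G$ is conjugate to $u$ or to an element $y$ of the diagonal torus $D$. In the second case, conjugation by $D$ reduces the integral over $G$ to an integral over $D$. The three identities then hold at $y$, because $\theta$ vanishes on $D$ and $\ZZ_{ab}\cong\ZZ_a\times\ZZ_b$.

To evaluate at $u$, consider the set
$$Z(\alpha,\beta)=\{x\in\SLC\mid\tr x=\alpha,\ \tr x^{-1}u=\beta\}.$$
We have $\tr x^{-1}u=\tr x-x_{21}$. If $\alpha\ne\beta$, then $x_{21}$ is a nonzero constant, $x_{11}$ is arbitrary, and the other two entries are determined. Thus $Z(\alpha,\beta)\cong\CC$, and neither $x$ nor $x^{-1}u$ is $\pm I$.

The lifts of the nontrivial elements of $G[a]$ are the matrices with trace $2\cos(\pi j/a)$, $0<j<a$. These $a-1$ traces differ from the $b-1$ traces for $G[b]$. A factorization of $u$ into two elements of finite order has no trivial factor, and it has two lifts to $\SLC$. Hence $(\ep_a*\ep_b)(u)=\frac12(a-1)(b-1)$.

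For the other two products, choose the lift with $\beta=2$. In $(\ep_a*\theta)(u)$, the identity element and each of the $a-1$ traces contribute $1$, for a total of $a$. In $(\theta*\theta)(u)$, the trace $\alpha=-2$ contributes $1$. The trace $\alpha=2$ gives the elements of $N$ other than $I$ and $u$, and it contributes $-1$.
\end{proof}

The second lemma determines the Behrend function on $U_S$. We count the identity as unipotent. Let $z_v\in\{0,1\}$ be the number of leaves of weight zero at $v$ in the diagram for $\Si_S$.

\begin{lemma}\label{smooth}
Suppose $\rho\colon\pi_1\Si_S\to G$ is unipotent on $T_e$ for every edge $e$ of $S$.
\begin{enumerate}
\item[(i)] The scheme $\bR(\Si_S)$ is smooth at $\rho$.
\item[(ii)] On each $T_e$, $\rho$ kills a slope belonging to a finite set that is independent of $\rho$.
\item[(iii)] If $\rho$ is nontrivial on every $T_e$, then
$$\dim_\rho\bR(\Si_S)-3\equiv\sum_{\rho(h_v)=1}(r_v+z_v)\pmod2 .$$
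\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the restriction of $\rho$ to $M_v^S$ fixes a point of $\CC\PP^1$. The derivative at that point is a homomorphism to $\CC^*$ that is trivial on the boundary tori. These tori generate $H_1(M_v^S;\ZZ)$, so the homomorphism is trivial. Thus on each piece, $\rho$ is either irreducible or conjugate into $N$.

We prove the following statement about a side $B$ of a torus $T_e$ in $\Si_S$, by induction on the number of pieces in $B$.

\smallskip
\noindent{\bf Claim.} There is a slope $s$ on $\partial B$ such that, near $\rho$, the restriction $\bR(B)\to\bR(\partial B)$ factors through a smooth morphism to $\bR(\pi_1\partial B/\langle s\rangle)\cong G$.
\smallskip

Let $M_v^S$ be the piece of $B$ adjacent to $\partial B$. The inductive hypothesis provides a slope on each of its other boundary tori. Let $Q$ be the quotient of $\pi_1M_v^S$ by these slopes. By van Kampen's theorem and base change, the restriction $\bR(B)\to\bR(M_v^S)$ factors near $\rho$ through a smooth morphism to $\bR(Q)$. It therefore suffices to prove the claim with $\bR(Q)$ in place of $\bR(B)$. Number the generators in (\ref{pres}) so that $x_n$ lies on $\partial B$. Then
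$$Q=\langle x_1,\ldots,x_{n-1},h\mid h\text{ central},\ x_i^{\alpha_i}h^{\beta_i}=1\rangle,$$
where $\alpha_i\ge0$ and $\gcd(\alpha_i,\beta_i)=1$. The group $\pi_1\partial B$ is generated by $h$ and $x_1\cdots x_{n-1}$. For $\alpha>0$, the scheme $G[\alpha]$ is smooth, and its components are conjugacy classes of dimension $0$ or $2$.

\smallskip
\noindent{\bf Case 1:} Some $\alpha_i$ is zero.

Then $h=1$ in $Q$ and $\bR(Q)=\prod G[\alpha_i]$. One of the factors is $G$, so the multiplication map to $G$ is smooth. Take $s=h$.

\smallskip
\noindent{\bf Case 2:} All $\alpha_i$ are positive, and $\rho$ is irreducible on $M_v^S$.

Deformations of the restriction of $\rho$ to $M_v^S$ lift to $\SLC$, and the images of the lifts span the algebra of $2\times2$ matrices. So $h=1$ holds scheme-theoretically near $\rho$, and again $\bR(Q)=\prod G[\alpha_i]$ there. The differential of the multiplication map has image
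$$\sum_i\Ad\rho(x_1\cdots x_{i-1})\bigl(1-\Ad\rho(x_i)\bigr)\slc.$$
A vector orthogonal to this image under the Killing form is fixed successively by $\rho(x_1),\rho(x_2),\ldots$, and so it is zero. Hence the map is smooth at $\rho$. Take $s=h$.

\smallskip
\noindent{\bf Case 3:} All $\alpha_i$ are positive, and $\rho$ is conjugate into $N$ on $M_v^S$.

Here $b_1(Q)=1$. Let $\psi\colon Q\to\ZZ$ be a surjection. Then $\psi(h)\ne0$, and $\rho$ factors through $\psi$. As in the proof of Lemma \ref{alex}, the space of cocycles has dimension at most three, so $\bR(Q)=\bR(\ZZ)=G$ near $\rho$. Let $s$ generate the kernel of $\psi$ on $\pi_1\partial B$, and let $j>0$ generate the image. The restriction map is $x\mapsto x^j$. It is \'etale at a unipotent element $x$, since the only eigenvalue of $1+\Ad x+\cdots+\Ad x^{j-1}$ is $j$.

\smallskip
This proves the claim. At each step the earlier slopes leave at most two possibilities for $s$, which proves (ii). Let $d_v$ be the relative dimension of $\bR(Q)\to G$ at $\rho$. In Cases 1 and 2 we have $d_v\equiv1+|\{i\mid\alpha_i=0\}|\pmod 2$, and in Case 3 we have $d_v=0$.

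Now apply the claim to both sides of one torus $T_e$, obtaining slopes $s$ and $s'$. Near $\rho$, the scheme $\bR(\Si_S)$ is smooth of relative dimension $\sum_vd_v$ over $\bR(\pi_1T_e/\langle s,s'\rangle)$. The latter is smooth because the group is cyclic. This proves (i).

In the situation of (iii), the kernel of $\rho$ on each torus is generated by a single slope. So $s$ and $s'$ are the same slope, and $\dim_\rho\bR(\Si_S)-3=\sum_vd_v$. If $\rho(h_v)\ne1$, we are in Case 3 at $v$. If $\rho(h_v)=1$, then every slope at $v$ is $h_v$. Case 3 cannot occur at such a vertex, since it would force $\rho$ to be trivial on $M_v^S$. Exactly $r_v-1+z_v$ of the $\alpha_i$ vanish, so $d_v\equiv r_v+z_v\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We evaluate $\int_{U_S}\nu_{\Si_S}$ in Theorem \ref{splice2}, regarding all representations as taking values in $G$. By Lemma \ref{smooth}(i), the integrand is locally constant on $U_S$.

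First consider the characters that are trivial on some torus. Order the edges, and let $U_S^e$ be the set on which $T_e$ is the first such torus. Let $Y'$ and $Y''$ be obtained from $\Si_S$ by pinching the two sides of $T_e$. Restriction defines a map $U_S^e\to X^*(Y')\times X^*(Y'')$. Bending parametrizes each nonempty fiber bijectively by $G$. Since $G$ is connected and $\eu(G)=0$, the set $U_S^e$ contributes zero.

For each remaining character, the kernel of $\rho$ on $\pi_1T_e$ is generated by a slope $s_e$. By Lemma \ref{smooth}(ii), only finitely many systems $s=(s_e)$ occur. Let $P_s$ be the set of characters with a given system. Choose $y_e\in\pi_1T_e$ to form a basis with $s_e$, so that $\rho(y_e)\in\cU$. Note that all the edges of $S$ are active if and only if $\rho$ is nonabelian on each piece with $r_v=1$.

Fix an edge $e_0$. At each vertex $v$, distinguish the edge that leads toward $e_0$, or $e_0$ itself if $v$ is an endpoint of it. Let $E_v$ be the Euler characteristic of the set of representations $\pi_1M_v^S\to G$ that
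\begin{itemize}
\item kill $s_e$ and send $y_e$ into $\cU$, for each edge $e$ of $S$ at $v$,
\item send $y_e$ to $u$ for the distinguished edge, and
\item are nonabelian if $r_v=1$.
\end{itemize}
The representations with character in $P_s$ and $\rho(y_{e_0})=u$ map onto $P_s$ with fibers $N\cong\CC$. Build them one piece at a time, moving outward from $e_0$. At each step, the set of possible extensions is a conjugate of the set defining $E_v$. By Fubini's theorem,
$$\eu(P_s)=\prod_{v\in S}E_v.$$

Suppose that no slope at $v$ is the fiber. Then $\rho(h_v)$ is a nontrivial power of $u$, so the image of $\pi_1M_v^S$ lies in $N$. If $r_v=1$, this gives $E_v=0$. Otherwise we are counting normalized homomorphisms to $\CC$ that kill the slopes but not $h_v$. By (\ref{pres}) there is at most one. So $E_v=1$ if $v$ is horizontal, and $E_v=0$ if it is not.

Suppose instead that some slope at $v$ is the fiber. Then $\rho(h_v)=1$, so $E_v=0$ unless $v$ is vertical. At a vertical vertex we are counting solutions of $x_1\cdots x_n=1$ in which one $x_i$ equals $u^{\pm1}$, another $r_v-1$ lie in $\cU$, and $x_i\in G[a_i]$ at each leaf. Write $A=A_v^S$ and $g=g_v^S$. By Lemma \ref{conv}, the set of solutions has Euler characteristic
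$$\bigl(\theta^{*(r_v-1)}*(\ep_A+g\,\theta)\bigr)(u)=
\begin{cases}g+\ep_A(u)&\text{if $r_v=1$,}\\ A&\text{if $r_v=2$,}\\ 0&\text{if $r_v\ge3$.}\end{cases}$$
When $r_v=1$, we must remove the abelian solutions. If $A\ne0$ there are none, since commuting elements of finite order cannot have product in $\cU$, and moreover $\ep_A(u)=0$. If $A=0$, the group $\pi_1M_v^S$ is cyclic and $E_v=0=g$. So $E_v=g$ in both cases.

It follows that $\eu(P_s)=0$ unless $s$ satisfies the conditions of Definition \ref{res}, and that then $\eu(P_s)=|\omega(S)|$. If this number is nonzero, then $z_v=0$ at every vertical vertex. By Lemma \ref{smooth}(iii), the value of $\nu_{\Si_S}$ on $P_s$ is then $(-1)^k$, where $k$ is the number of vertices with $r_v=1$. We have shown that
\begin{equation}\label{almost}
\la^P(\Si)=\sum_v\la^P(\Si_v)+\sum_{S\text{ resonant}}\omega(S).
\end{equation}

The theorem now follows from Theorem \ref{known}(ii). That result is also a consequence of (\ref{almost}), by the following induction on the number of weights. For three weights, every character is isolated by \cite[Theorem 2.3]{BC1}, so $\la^P=\la_\SLC=\mu/4$. Split a longer list into lists $\mathbf a$ and $\mathbf a'$ of length at least two, with products $A$ and $A'$. Then $\Si(\mathbf a,\mathbf a')$ is the splice of $\Si(\mathbf a,A')$ and $\Si(A,\mathbf a')$. The fibers match, so the edge is resonant with $\omega=g(\mathbf a)g(\mathbf a')$. Expanding (\ref{mu}) gives
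\begin{align*}
\mu(\mathbf a,A')&=A'q(\mathbf a)-2g(\mathbf a),\\
\mu(\mathbf a,\mathbf a')&=A'q(\mathbf a)+Aq(\mathbf a')+(1-2g(\mathbf a))(1-2g(\mathbf a'))-1.
\end{align*}
Hence $\mu(\mathbf a,\mathbf a')=\mu(\mathbf a,A')+\mu(A,\mathbf a')+4g(\mathbf a)g(\mathbf a')$, which completes the induction.
\end{proof}

The resonant terms can outweigh the others.

\begin{corollary}
Every integer is the value of $\la^P$ on some graph homology sphere.
\end{corollary}

\begin{proof}
Let $K_1$ be the fiber of order $2$ in $\Si(2,3,5)$, and let $K_2$ be the fiber of order $3$ in $-\Si(2,3,11)$. Let $\Si$ be the splice of $K_1\#K_2$ with the right-handed trefoil. Its tree has three outer vertices and a central vertex with weights $(0,1,1)$. The homology of the central piece has a basis consisting of the common meridian $m$, which is the fiber, and the longitudes $\ell_1,\ell_2$ of $K_1,K_2$. The fibers of the three outer pieces are
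$$2\ell_1+15m,\qquad 3\ell_2-22m,\qquad m+6(\ell_1+\ell_2).$$
All three are killed by the homomorphism with $\phi(m)=6$, $\phi(\ell_1)=-45$ and $\phi(\ell_2)=44$. So the whole tree is resonant, with $\omega=-g(3,5)\,g(2,11)\,g(2,3)=-20$.

None of these three fibers is $m$. Any two of them determine $\phi$ up to scale, and $\phi$ kills none of the longitudes $\ell_1,\ell_2,m$ of the three branches. Hence no smaller subtree is resonant, and $\la^P(\Si)=2+5-20=-13$.

A connected sum is formed by joining two diagrams through a vertex with weights $(0,1,1)$ whose zero weight is a leaf. Any resonant subtree containing that vertex has $\omega=0$, so $\la^P$ is additive. Connected sums of copies of $\Si$ and $\Si(2,3,5)$ now realize every integer $-13j+2k$ with $j,k\geq 0$.
\end{proof}

\section{Links of surface singularities}

Suppose now that the homology sphere $\Si$ is the link of a normal surface singularity. We use its minimal splice diagram, whose vertices are the vertices of valence at least three in the graph of the minimal good resolution. In this diagram all weights are positive, the weights of leaves exceed $1$, and adjacent pieces have different fibers \cite{EN,NW2}. The manifold is Seifert fibered exactly when there is at most one vertex.

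\begin{theorem}\label{links}
If $\Si$ is the link of a normal surface singularity, then its minimal splice diagram has no resonant subtree. Consequently,
$$\la^P(\Si)=\frac14\sum_v\mu_v .$$
\end{theorem}

\begin{proof}
Suppose $S$ is resonant. Adjacent vertices cannot both be vertical, so there is a horizontal vertex. Let $H$ be a maximal connected set of horizontal vertices. On a torus joining two vertices of $H$, the two homomorphisms $\phi$ are nonzero and have the same kernel. Since $H$ is a tree, they can be rescaled to agree. Pulling back by the pinch map, we obtain a nonzero class in $H^1(M_H;\QQ)$, where $M_H\subset\Si$ is the union of the pieces in $H$ and the branches at $S$ attached to them. This class vanishes on the fibers of the vertical vertices adjacent to $H$.

Delete those vertical vertices from the resolution graph, and take the component containing $H$. The boundary of the plumbing on this component is the Dehn filling of $M_H$ along the fibers of the deleted vertices. It has positive first Betti number, so the intersection form of the component is degenerate. This is impossible, since the resolution graph is negative definite.
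\end{proof}

For distinct vertices $v$ and $w$, let $[v,w]$ be the path joining them. Define
\begin{equation}\label{delta}
\delta(\Si)=\sum_{\{v,w\}}g_v^{[v,w]}\,g_w^{[v,w]}\prod_{x}A_x^{[v,w]},
\end{equation}
where $x$ ranges over the interior vertices of $[v,w]$. Every term is nonnegative. If $v$ and $w$ have valence one in $\Ga$, then each has at least two leaves of weight greater than $1$, and the corresponding term is positive. Thus $\delta(\Si)=0$ if $\Si$ is Seifert fibered, and $\delta(\Si)>0$ otherwise.

Let $\la_{SU(2)}$ be Casson's invariant, normalized by $\la_{SU(2)}(\Si(2,3,5))=-1$.

\begin{theorem}\label{defect}
Suppose the homology sphere $\Si$ is the link of an isolated complete intersection surface singularity with Milnor fiber $V$ and Milnor number $\mu$. Then
$$\tfrac14\mu-\la^P(\Si)=\delta(\Si)+3\bigl(\la_{SU(2)}(\Si)-\tfrac18\sign V\bigr).$$
\end{theorem}

\begin{proof}
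For any singularity link, let $C(\Si)=K^2+b_2$, computed on a good resolution, and put $\kappa(\Si)=-\frac18C(\Si)-3\la_{SU(2)}(\Si)$. The formulas of Laufer \cite{L} and Durfee \cite{D} state that $\mu=12p_g+C$ and $\sign V=-8p_g-C$, where $p_g$ is the geometric genus. Hence $2\mu+3\sign V=-C$, and
$$\tfrac14\mu-\kappa(\Si)=3\bigl(\la_{SU(2)}(\Si)-\tfrac18\sign V\bigr).$$
By Theorem \ref{links}, it remains to show that
\begin{equation}\label{kappa}
\kappa(\Si)=\tfrac14\sum_v\mu_v+\delta(\Si)
\end{equation}
for every homology sphere singularity link. We use induction on the number of vertices. Leaves of weight $1$, and vertices left with only two weights, can be deleted without changing either side. For one vertex, (\ref{kappa}) holds because Brieskorn complete intersections satisfy $\la_{SU(2)}=\frac18\sign V$ \cite{NW1}.

In general, cut at an edge $e$. This expresses $\Si$ as the splice of links $\Si_1$ and $\Si_2$ along fibered knots, with exteriors $B_i$ and fiber surfaces $F_i$. Casson's invariant is additive under splicing, and by \cite[Theorem 6.4]{NW2},
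$$C(\Si)=C(\Si_1)+C(\Si_2)-2b_1(F_1)b_1(F_2).$$
(Both facts are also recalled in \cite[\S4]{NO}.) Therefore $\kappa(\Si)=\kappa(\Si_1)+\kappa(\Si_2)+\frac14b_1(F_1)b_1(F_2)$.

Now $b_1(F_i)=\deg\Delta_{B_i}$. By (\ref{alexrec}), half of this degree is a sum over the vertices $v$ of $B_i$. The term for $v$ is $g_v\prod_xA_x$, where $x$ runs over the vertices between $v$ and $e$, and all the factors are formed from the weights off the path from $v$ through $e$. So $\frac14b_1(F_1)b_1(F_2)$ is the sum of the terms of (\ref{delta}) whose paths contain $e$. This proves (\ref{kappa}).
\end{proof}

The equation $\la_{SU(2)}(\Si)=\frac18\sign V$ is the Casson invariant conjecture of Neumann and Wahl \cite{NW1}. Theorem \ref{defect} shows that, for a given singularity with Seifert fibered link, it is equivalent to the conjecture of \cite{ME}. For any other link, the two conjectures cannot both hold. N\'emethi and Okuma \cite{NO} proved the Casson invariant conjecture for all singularities of splice type with homology sphere link, so we obtain the following.

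\begin{corollary}\label{counter}
A splice type singularity with homology sphere link $\Si$ and Milnor number $\mu$ satisfies
$$\la^P(\Si)=\tfrac14\mu-\delta(\Si).$$
In particular $\la^P(\Si)\le\mu/4$, with equality if and only if $\Si$ is Seifert fibered.
\end{corollary}

For an explicit case, consider the hypersurface
$$z^5+(y^2-x^3)^2-4x^5y-x^7=0.$$
The plane curve $z=0$ is parametrized by $(t^4,t^6+t^7)$. Its link is the $(2,13)$ cable of the trefoil and its Milnor number is $16$, so the surface has $\mu=64$. The link $\Si$ of the surface is the splice of $\Si(2,3,5)$ and $\Si(2,5,13)$ along the fibers of orders $5$ and $13$, respectively \cite[\S8]{NW2}. Theorem \ref{links} gives $\la^P(\Si)=2+12=14$, whereas $\mu/4=16$. The difference is $\delta(\Si)=g(2,3)\,g(2,5)=2$.

\section{Proof of Proposition \ref{pinch}}

We realize bending as a symplectic circle action on the character variety of a Heegaard surface, and then localize. The next lemma is a form of the localization formula of Behrend--Fantechi \cite{BF} and Li--Qin \cite{LQ}. We include a proof in the setting we need.

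\begin{lemma}\label{loc}
Suppose $S^1$ acts by holomorphic symplectomorphisms near a fixed point $x$ of a complex symplectic manifold, preserving two complex Lagrangian submanifolds $L_1,L_2$ through $x$. Let $X=L_1\cap L_2$ be their intersection as an analytic space, and let $X_0$ be the fixed subspace. Then
$$\nu_X(x)=(-1)^{\dim T_xX-\dim T_xX_0}\,\nu_{X_0}(x).$$
\end{lemma}

\begin{proof}
By the equivariant Darboux theorem, we may assume that the manifold is a symplectic vector space $\bigoplus_kV_k$, where $S^1$ acts on $V_k$ with weight $k$, and that $x=0$. An invariant Lagrangian subspace consists of a Lagrangian subspace of $V_0$ together with, for each $k>0$, a subspace of $V_k$ and its annihilator in $V_{-k}$.

We may multiply by a symplectic plane with weights $k$ and $-k$, using its two axes as the Lagrangians in either order. This does not change $X$. So we may assume that $T_0L_1$ and $T_0L_2$ meet each $V_k$, $k>0$, in subspaces of the same dimension. Choosing common complements weight by weight, we obtain an invariant Lagrangian subspace transverse to both. This identifies the ambient space with $T^*E$, where $E=T_0L_1$, and $L_i$ with the graph of $df_i$ for an invariant holomorphic function $f_i$. Thus $X$ is the critical scheme of $f=f_1-f_2$.

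Let $E_0\subset E$ be the fixed subspace. The derivatives of $f$ in directions of nonzero weight vanish on $E_0$, so $X_0$ is the critical scheme of $f|_{E_0}$. The circle acts on the Milnor fiber of $f$, and the fixed set is the Milnor fiber of $f|_{E_0}$. These two spaces therefore have the same Euler characteristic, and (\ref{nu}) gives
$$\nu_X(0)=(-1)^{\dim E-\dim E_0}\nu_{X_0}(0).$$
Finally, $T_0X$ is the kernel of the Hessian of $f$. The Hessian pairs weight $k$ with weight $-k$, so it has even rank on the sum of the nonzero weight spaces. Hence $\dim E-\dim E_0\equiv\dim T_0X-\dim T_0X_0\pmod2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pinch}]
Write $\Si=M\cup_TB$, $\chi=\chi_\rho$ and $t=t_B(\chi)$. By Lemma \ref{alex}(i), we may assume that $t\ne1$. Conjugate so that $\rho|_B$ is diagonal and $\rho(m_B)=\diag(\xi,\xi^{-1})$, where $\xi^2=t$. The restriction $\rho|_M$ is irreducible, because $\pi_1M$ surjects onto $\pi_1\Si'$.

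Two parallel copies $\gamma_1,\gamma_2$ of $m_B$ divide $T$ into annuli $C_1$ and $C_2$. Regard each of $M$ and $B$ as a relative cobordism from $C_1$ to $C_2$, and give it a handle decomposition consisting of 1-handles followed by 2-handles. The middle levels $F_M$ and $F_B$ are surfaces with boundary $\gamma_1\cup\gamma_2$. Their union $F$ divides $\Si$ into $W_1$ and $W_2$, where $W_i$ is a thickening of $C_i$ with 1-handles attached. This is a Heegaard splitting with $W_i\cap T=C_i$. After stabilizing, it has genus at least three.

A flat bundle on $F$ with character near $\chi$ splits along each $\gamma_i$ into two eigenline bundles. Order them so that the first has holonomy near $\xi$. For $\tau\in S^1$, cut the bundle along $\gamma_1\cup\gamma_2$, and reglue the part over $F_B$ to the part over $F_M$ by $\diag(\tau,\tau^{-1})$ along both curves. This operation is a composition of commuting twist flows along $\gamma_1$ and $\gamma_2$, which are holomorphic and Hamiltonian \cite{G1,G2}. It fixes $\chi$, since for $\rho$ the splitting extends over $B$. So it defines a circle action by holomorphic symplectomorphisms near $\chi$ in $X^*(F)$.

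If the flat bundle extends over $W_i$, then the splitting extends over $C_i$, and so does the regluing. Hence the action preserves both Lagrangians. If the bundle extends over $\Si$, the splitting extends over $T$, and the action is bending along $T$. These constructions apply to families over any analytic base, so this describes the action on the scheme $X^*(\Si)$ near $\chi$.

Choose a local slice $Z\subset R(M)$ to the conjugation orbit of $\rho|_M$. After conjugating by a holomorphically varying matrix, we may assume that $m_B$ is diagonal on $Z$. Near $\chi$, the scheme $X^*(\Si)$ is then identified with
$$\{\rho'\in R(\Si)\mid\rho'|_M\in Z\},$$
and $\tau$ acts by conjugating $\rho'|_B$ by $\diag(\tau,\tau^{-1})$. The fixed subscheme is defined by the condition that $\rho'|_B$ be diagonal. Since $\rho'(m_B)$ is diagonal with distinct eigenvalues, this is the same as the condition that $\rho'|_B$ be abelian. So the fixed subscheme is $X^*(\Si')$.

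A tangent vector of nonzero weight is a cocycle that vanishes on $\pi_1M$ and takes values in $\CC_t$ or in $\CC_{t^{-1}}$ on $\pi_1B$. Since $H^*(T;\CC_{t^{\pm1}})=0$, every class in $H^1(B;\CC_{t^{\pm1}})$ has a unique representative vanishing on $\pi_1T$. Therefore
$$\dim T_\chi X^*(\Si)-\dim T_\chi X^*(\Si')=\dim H^1(B;\CC_t)+\dim H^1(B;\CC_{t^{-1}}).$$
By Poincar\'e duality, $H^1(B;\CC_t)$ is dual to $H^2(B;\CC_{t^{-1}})$. The latter has the same dimension as $H^1(B;\CC_{t^{-1}})$, because $\eu(B)=0$ and the cohomology vanishes in degrees $0$ and $3$. The displayed number is thus even, and Lemma \ref{loc} gives $\nu_\Si(\chi)=\nu_{\Si'}(\chi)$.
\end{proof}

\end{document}
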